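\documentclass{amsart}
\usepackage{amssymb,amsmath}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-2mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Blocks and the Wielandt theorem for central S-rings}
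\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Muzychuk and Ponomarenko proved that a group of composite order with a normal cyclic Sylow $p$-subgroup $P$ has
no nontrivial primitive central S-ring. We show that $P$ need not be normal: it suffices to have a nontrivial
$p$-solvable normal subgroup $M$ with $C_M(P)\le P$. In particular, every metabelian group with a nontrivial cyclic
Sylow subgroup is a generalized B-group. We also give a criterion in terms of $p$-blocks that applies to noncyclic
Sylow subgroups. For schurian S-rings, the condition on $M$ can be replaced by the necessary condition that the group
is not simple, with at most finitely many exceptions, all of them solvable.
\end{abstract}

\maketitle

\section{Introduction}

An {\it S-ring} over a finite group $G$ is a subring of $\mZ G$ spanned by the sums over the classes of an
inverse-closed partition of $G$, one of whose classes consists of the identity~$e$. It is {\it central} if it lies in
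the center of $\mZ G$, and {\it trivial} if the partition has at most two classes. Central S-rings are equivalent to
the supercharacter theories of Diaconis and Isaacs \cite{DI,He}. Each permutation group $K$ with
\begin{equation}\label{overgroup}
G\Inn(G)\le K\le\Sym(G)
\end{equation}
yields a central S-ring, spanned by the orbits of the stabilizer $K_e$. The central S-rings obtained in this way are
said to be {\it schurian}; see \cite{Ry}.\medskip

By a theorem of Wielandt \cite[Theorem~25.4]{Wie}, an abelian group of composite order with a nontrivial cyclic Sylow
subgroup carries no nontrivial primitive S-ring. Chen, Muzychuk and Ponomarenko \cite[Theorem~1.3]{CMP} extended this
to central S-rings over an arbitrary group, assuming that the cyclic Sylow subgroup is normal. They call $G$ a
{\it generalized B-group} if no S-ring lying strictly between the trivial one and the center of $\mZ G$ is primitive,
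and they prove that Camina groups also have this property. To our knowledge, the normality assumption has not been
weakened since. (For character-theoretic restrictions on partial difference sets in nonabelian groups, which concern
S-rings of rank~$3$, see \cite{NS}.) Our main result is as follows; the theorem of \cite{CMP} is the case $M=P$.

\begin{theorem}\label{main}
Let $G$ be a group of composite order with a cyclic Sylow $p$-subgroup $P\ne e$. Suppose that $C_M(P)\le P$ for some
$p$-solvable normal subgroup $M\ne e$ of $G$. Then every nontrivial central S-ring over $G$ is imprimitive.
\end{theorem}

The group $G$ itself is not required to be $p$-solvable. Suitable choices of $M$ give the following statement.

\begin{corollary}\label{cor}
A group $G$ with a cyclic Sylow $p$-subgroup $P\ne e$ is a generalized B-group in each of the following cases,
provided that $|G|\ne p$:
\begin{enumerate}
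\item[(1)] $G$ has a normal subgroup of order $p$,
\item[(2)] $PV\trianglelefteq G$ for an abelian normal subgroup $V$; in particular, $G$ is metabelian or
abelian-by-nilpotent,
\item[(3)] $C_G(P)=P$ and the solvable radical of $G$ is nontrivial.
\end{enumerate}
\end{corollary}

The proof in \cite{CMP} computes $p$th powers of basic sets. We keep the idea of Schur and Wielandt of producing a
set with nontrivial radical by reduction modulo~$p$, but apply it to supercharacters, which can be controlled by
block theory. This method also gives a criterion in which Sylow subgroups do not appear. Below, $\Irr(G|M)$ is the set
of irreducible characters of $G$ whose kernel does not contain~$M$.

\begin{theorem}\label{blocks}
Let $G$ be a group of composite order, $p$ a prime divisor of $|G|$, and $M\ne e$ a normal subgroup of $G$. Suppose
that any two characters of $\Irr(G|M)$ lying in the same $p$-block are Galois conjugate. Then every nontrivial central
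S-ring over $G$ is imprimitive.
\end{theorem}

For abelian groups, this is exactly the Wielandt theorem. For nonabelian groups, it covers cases in which no Sylow
subgroup is cyclic; see Section~\ref{sec:B}.\medskip

All S-rings contained in the center of the group ring of a simple group are primitive. Thus the strongest possible
form of the Wielandt theorem is the following.

\begin{conjecture}\label{conj}
A nonsimple group with a nontrivial cyclic Sylow subgroup is a generalized B-group.
\end{conjecture}

We do not prove this conjecture in full. Our last result confirms it for schurian S-rings, up to finitely many
solvable groups. Unlike Theorems~\ref{main} and~\ref{blocks}, it depends on the classification of finite simple groups.

\begin{theorem}\label{schur}
There is a constant $n_0$ with the following property. Let $G$ be a nonsimple group with a nontrivial cyclic Sylow
subgroup, and suppose that $G$ is nonsolvable or $|G|>n_0$. Then every primitive group $K$ satisfying
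\eqref{overgroup} is $2$-transitive.
\end{theorem}

For almost simple $G$, the groups \eqref{overgroup} were analyzed earlier in \cite{PV} and \cite{CLX}, and we claim no
novelty in that case.\medskip

Section~\ref{sec:prel} recalls what we need on S-rings and blocks, and Section~\ref{sec:lem} contains three general
lemmas. Theorems~\ref{blocks}, \ref{main} and~\ref{schur} are proved in Sections~\ref{sec:blocks}, \ref{sec:main}
and~\ref{sec:schur}, respectively. Corollary~\ref{cor} and the examples are in Section~\ref{sec:B}.\medskip

{\bf Notation.}

Throughout, $n=|G|$ and $G^\#=G\setminus\{e\}$. The $p$-part of an integer $m$ is $m_p$.

For $X\subseteq G$, we write $\und X=\sum_{x\in X}x$, $X^{(m)}=\{x^m:\ x\in X\}$, and
$\rad(X)=\{g\in G:\ gX=Xg=X\}$.

For $m$ coprime to $n$, $\tau_m$ is the automorphism of the $n$th cyclotomic field that raises the $n$th roots of unity
to the power $m$. Thus $\chi^{\tau_m}(g)=\chi(g^m)$ for every character $\chi$ of~$G$.

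For $Y\subseteq\Irr(G)$, we put
$$
\theta_Y=\sum_{\chi\in Y}\chi(1)\chi\quad\text{and}\quad \eps_Y=\frac1n\sum_{g\in G}\theta_Y(g^{-1})g,
$$
so that $\eps_Y$ is a central idempotent of $\mC G$. The central character of $\chi$ is $\omega_\chi$.

\section{Preliminaries}\label{sec:prel}

\subsection{S-rings.}
The classes of the partition defining an S-ring $\cA$ are its {\it basic sets}, their unions are {\it $\cA$-sets}, and
the subgroups that are $\cA$-sets are {\it $\cA$-groups}. If $X$ is an $\cA$-set, then $\grp X$ and $\rad(X)$ are
$\cA$-groups. One calls $\cA$ {\it primitive} if it has no $\cA$-groups besides $e$ and $G$.

Let $\cA$ be central. By the theorem on multipliers \cite[Theorem~1.2]{CMP}, the group $\mZ_n^*$ permutes the basic
sets via $X\mapsto X^{(m)}$. The unions of its orbits are the basic sets of a central S-ring $\tr(\cA)\subseteq\cA$
\cite[Section~3]{CMP}, which is primitive if $\cA$ is. We say that $\cA$ is {\it rational} if $\cA=\tr(\cA)$. We also
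need the theorem on a separating subgroup from \cite{EP}; see \cite[Theorem~4.3]{CMP}.

\begin{theorem}\label{sep}
Let $X$ be a basic set of an S-ring over $G$, and $H\le G$. If $X\cap H$ and $X\setminus H$ are nonempty and
$\grp{X\cap H}\le\rad(X\setminus H)$, then $X=\grp X\setminus\rad(X)$.
\end{theorem}

\subsection{Supercharacters.}
Let $\cA$ be central. The primitive idempotents of $\mC\cA$ have the form $\eps_i=\eps_{Y_i}$ for a partition
$Y_0=\{1_G\},Y_1,\ldots,Y_d$ of $\Irr(G)$. Since $\eps_i\in\mC\cA$, the {\it supercharacters} $\theta_i=\theta_{Y_i}$
are constant on basic sets. For a basic set $X$ and $x\in X$, evaluating $\theta_i$ at $\und X$ shows that
\begin{equation}\label{expand}
\und X=\sum_{i=0}^d\frac{|X|\,\theta_i(x)}{\theta_i(e)}\,\eps_i .
\end{equation}
If $\cA$ is rational, then $\theta_i(g^m)=\theta_i(g)$ for all $m$ coprime to $n$. In this case $Y_i$ is Galois stable
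and $\theta_i$ takes values in $\mZ$.

\subsection{Blocks.}
Let $\cO$ be the localization of the ring of integers of the $n$th cyclotomic field at a prime ideal $\mathfrak p$
containing $p$. We view $p$-blocks as subsets of $\Irr(G)$ and denote the principal one by $B_0$. The following facts
can be found in \cite[Chapters~2--5]{Na}.
\begin{enumerate}
\item[(B1)] $\eps_Y\in\cO G$ if and only if $Y$ is a union of blocks.
\item[(B2)] If $\chi,\psi$ are in the same block, then $\omega_\chi\equiv\omega_\psi\pmod{\mathfrak p}$ on the center
of $\cO G$.
\item[(B3)] If $B$ is a block, then $\theta_B$ vanishes on all elements of order divisible by $p$.
\item[(B4)] A character of a block $B$ vanishes on the $p$-elements that lie in no defect group of $B$.
\item[(B5)] If $\Phi$ is a projective character, then $n_p$ divides $\Phi(1)$, and the inner product $[f,\Phi]$
belongs to $\cO$ for every $\cO$-valued class function $f$.
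\end{enumerate}

Now let $P=\grp u\ne e$ be a cyclic Sylow $p$-subgroup, and let $B$ be a block with defect group $P$ and inertial index
$t$; recall that $t$ divides $p-1$. By Dade's theorem \cite[Theorem~1 and Corollary~1.9]{Da} (see also
\cite[Chapter~VII]{Fe}), $B$ consists of characters $\chi_1,\ldots,\chi_t$ and exceptional characters $\chi_\lambda$.
Here $\lambda$ runs over the nonprincipal characters of $P$, modulo the semiregular action of the subgroup of order $t$
in $\Aut(P)$. Moreover:
\begin{enumerate}
\item[(D1)] All degrees in $B$ are coprime to $p$, and all $\chi_\lambda$ have the same degree.
\item[(D2)] The characters $\chi_1,\ldots,\chi_t$ and $\chi_0=\sum\chi_\lambda$ are the vertices of a tree in which the
sum of any two adjacent vertices is a projective character.
\item[(D3)] If $\tau_m$ fixes the roots of unity of order coprime to $p$, then
$\chi_\lambda^{\tau_m}=\chi_{\lambda^m}$.
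\item[(D4)] $\chi_\lambda(u)=c\sum_{g\in N_G(P)}\lambda(u^g)$, where $c$ does not depend on $\lambda$.
\end{enumerate}

\section{Supercharacters of a primitive S-ring}\label{sec:lem}

The first lemma allows us to pass to rational S-rings.

\begin{lemma}\label{rational}
Let $\cA$ be a nontrivial central S-ring over $G$ such that $\tr(\cA)$ is trivial. Then $G$ is a $q$-group for a prime
$q$, and $X^{(m)}=X$ for every basic set $X$ and every $m\equiv1\pmod q$.
\end{lemma}
\begin{proof}
The abelian group $\mZ_n^*$ is transitive on the basic sets other than $\{e\}$. Hence they have a common stabilizer
$S$, and $S\ne\mZ_n^*$ because $\cA$ is nontrivial. Let $q$ be a prime divisor of $n$. One of these sets contains an
element of order $q$, so $S$ contains the subgroup $S_q=\{m\in\mZ_n^*:\ m\equiv1\pmod q\}$. If $q'$ is another prime
divisor of $n$, then $S_qS_{q'}=\mZ_n^*$ by the Chinese remainder theorem, which is impossible.
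\end{proof}

\begin{lemma}\label{periodic}
Let $\cA$ be a primitive S-ring over $G$, $e\ne M\trianglelefteq G$, and $k$ a positive integer. Let $\theta:G\to\mZ$
be constant on basic sets. If $\theta$ is constant modulo $k$ on each $M$-coset, then it is constant modulo $k$ on~$G$.
\end{lemma}
\begin{proof}
The set $X=\{g\in G:\ \theta(g)\equiv\theta(e)\pmod k\}$ is a nonempty $\cA$-set, and $M\le\rad(X)$. By primitivity,
$\rad(X)=G$, whence $X=G$.
\end{proof}

\begin{lemma}\label{vanish}
Let $\cA$ be a primitive central S-ring over $G$ and $u\in G^\#$. Suppose that $\theta_i(u)\ne0$ for at most one index
$i\ge1$. Then $\cA$ is trivial.
\end{lemma}
\begin{proof}
We may assume that $\theta_i(u)=0$ for $i\ge2$. Let $X$ be the basic set containing $u$. By \eqref{expand}, we have
$\und X=\frac{|X|}{n}\und G+c\,\eps_1$, and $c\ne0$ because $X\ne G$. Therefore the function
$g\mapsto\theta_1(g^{-1})$ is constant on $G\setminus X$. This set contains $e$, and so it lies in
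$\ker\theta_1=\{g:\ \theta_1(g)=\theta_1(e)\}$. The latter is an $\cA$-group, and it differs from $G$ because the
constituents of $\theta_1$ are nonprincipal. Thus $\ker\theta_1=e$ and $X=G^\#$.
\end{proof}

\section{Proof of Theorem~\ref{blocks}}\label{sec:blocks}

Suppose that $\cA$ is a nontrivial primitive central S-ring over $G$. We distinguish two cases.\medskip

{\bf Case 1: $\tr(\cA)$ is nontrivial.} Replacing $\cA$ with $\tr(\cA)$, we may assume that $\cA$ is rational. Fix
$i\ge1$. Since $Y_i$ is Galois stable, the hypothesis shows that for each block $B$, the set $B\cap\Irr(G|M)$ is either
contained in $Y_i$ or disjoint from it. So there is a union $Y$ of blocks such that
$Y\cap\Irr(G|M)=Y_i\cap\Irr(G|M)$. If $h\in M$ and $\chi\notin\Irr(G|M)$, then $(h-e)\eps_{\{\chi\}}=0$. Consequently,
by (B1),
$$
(h-e)\,\eps_i=(h-e)\,\eps_Y\in\cO G\quad\text{for all }h\in M.
$$
This means that $\theta_i$ is constant modulo $n_p$ on each $M$-coset. By Lemma~\ref{periodic}, there is an integer
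$c_i$ with $\theta_i\equiv c_i\pmod{n_p}$ on $G$. Hence the central element
$$
\xi=\eps_i-c_i\eps_0
$$
belongs to $\cO G$. For a nonprincipal $\chi\in\Irr(G)$, the number $\omega_\chi(\xi)$ equals $1$ if $\chi\in Y_i$, and
$0$ otherwise. It follows from (B2) that for each block $B$, the set $B\setminus\{1_G\}$ is contained in $Y_i$ or
disjoint from it.

Thus at most one of $Y_1,\ldots,Y_d$ meets $B_0$, and the others are unions of blocks. By (B3), the supercharacters
corresponding to the latter sets vanish at an element of order $p$. Now $\cA$ is trivial by Lemma~\ref{vanish}, a
contradiction.\medskip

{\bf Case 2: $\tr(\cA)$ is trivial.} By Lemma~\ref{rational}, $G$ is a $p$-group. So it has a single $p$-block, and $M$
contains a central subgroup $Z$ of order $p$. Let $X$ be a basic set meeting $Z^\#$, and let $\mu$ be a nonprincipal
character of $Z$.

Any two irreducible characters $\chi,\psi$ of $G$ lying over $\mu$ belong to $\Irr(G|M)$. Hence $\psi=\chi^{\tau_m}$
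for some $m$, and $m\equiv1\pmod p$ because $\mu^m=\mu$. Lemma~\ref{rational} gives
$$
\omega_\psi(\und X)=\omega_\chi(\und{X^{(m)}})=\omega_\chi(\und X).
$$
Therefore, if $\eps_\mu\in\mC Z$ is the primitive idempotent of $\mu$, then $\und X\,\eps_\mu$ is a scalar multiple of
$\eps_\mu$. Comparing the coefficients outside $Z$, we obtain $\und{X\setminus Z}\,\eps_\mu=0$. Summation over all
nonprincipal $\mu$ shows that $X\setminus Z$ is a union of $Z$-cosets.

By primitivity, $\grp X=G$ and $\rad(X)=e$. In particular, $X\setminus Z$ is nonempty, since $|G|\ne p$.
Theorem~\ref{sep} with $H=Z$ now yields $X=G^\#$. This contradiction completes the proof.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We may replace $M$ with a minimal normal subgroup of $G$ contained in it. Then either $M$ has order $p$, or $M$ is a
$p'$-group and $C_M(P)=e$. In the first case, the assertion follows from Theorem~\ref{blocks} and the next lemma.

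\begin{lemma}\label{orderp}
Suppose that $P$ is cyclic and $M\trianglelefteq G$ has order $p$. Then any two characters $\chi,\psi\in\Irr(G|M)$ in
the same $p$-block are Galois conjugate.
\end{lemma}
\begin{proof}
Put $C=C_G(M)$; then $P\le C\trianglelefteq G$. A $p'$-automorphism of $P$ that centralizes $M$ is trivial, so
$N_C(P)=C_C(P)$. By Burnside's transfer theorem, $C=NP$ with $N=O_{p'}(C)\trianglelefteq G$. Being in the same block,
$\chi$ and $\psi$ lie over a common character $\varphi\in\Irr(N)$.

The inertia group of $\varphi$ in $C$ is $I=ND$, where $M\le D\le P$. Regard $\varphi$ as a character of $NM/M$, and
let $\hat\varphi$ be its unique extension to $I/M$ whose determinantal order is coprime to $p$
\cite[Corollary~8.16]{Is}. By uniqueness, every $\tau_m$ that fixes the roots of unity of $p'$-order also fixes
$\hat\varphi$.

Let $\zeta$ be an irreducible constituent of $\chi_C$ lying over $\varphi$. By the theorems of Clifford and Gallagher,
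$\zeta=(\hat\varphi\lambda)^C$ for a linear character $\lambda$ of the cyclic group $I/N\cong D$. As
$\chi\in\Irr(G|M)$, the character $\lambda$ is nonprincipal on $M$, and hence faithful on $D$. The inertia group in $G$
of a nonprincipal character of $M$ is $C$. Therefore
$$
\chi=\zeta^G=(\hat\varphi\lambda)^G.
$$
Likewise, $\psi=(\hat\varphi\lambda')^G$ for a faithful character $\lambda'$ of $D$. Choose $m$ coprime to $n$ such
that $\lambda'=\lambda^m$ and $m\equiv1\pmod{n/n_p}$. Then $\psi=\chi^{\tau_m}$.
\end{proof}

In the second case, we will obtain congruences modulo $p$ only, rather than modulo $n_p$. The next lemma shows that this
is enough when $P=\grp u$ is cyclic. Let $B$ be a block with defect group $P$. In the notation of
Section~\ref{sec:prel}, put
$$
\Lambda_j=\{\chi_\lambda:\ \lambda\text{ has order }p^j\}\quad\text{and}\quad
B^\flat=\{\chi_1,\ldots,\chi_t\}\cup\Lambda_1,
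$$
where $p\le p^j\le|P|$. Then $|\Lambda_j|=p^{j-1}(p-1)/t$, and by (D3) the characters in $\Lambda_j$ form an orbit of a
group of Galois automorphisms. In particular, $|B^\flat|\ge2$ and $1_G\in B_0^\flat$.

\begin{lemma}\label{tree}
In the above notation, the following statements hold:
\begin{enumerate}
\item[(1)] $\theta_{B^\flat}(u)=0$, and $\theta_{\Lambda_j}(u)=0$ for all $j\ge2$.
\item[(2)] Let $y:\Irr(G)\to\mZ$ be constant on Galois orbits, and suppose that all values of
$f=\sum_\chi y(\chi)\chi(1)\chi$ are divisible by $p$. Then $y$ is constant modulo $p$ on $B^\flat$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge2$, the primitive $p^j$th roots of unity sum to zero. So $\theta_{\Lambda_j}(u)=0$ by (D1) and (D4). Since
$\theta_B(u)=0$ by (B3), statement (1) follows.

To prove (2), put $y_k=y(\chi_k)$ for $1\le k\le t$, and let $y_0$ be the value of $y$ on $\Lambda_1$. The function $y$
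is constant on each $\Lambda_j$, and $p$ divides $|\Lambda_j|$ for $j\ge2$. Together with (D1), this shows that
$$
[f,\chi_k]\equiv y_k\chi_k(1)\pmod p\quad\text{and}\quad \chi_k(1)\not\equiv0\pmod p
$$
for all $0\le k\le t$. Let $\chi_k$ and $\chi_l$ be adjacent in the tree from (D2). Applying (B5) to $f/p$ and
$\Phi=\chi_k+\chi_l$, we get
$$
y_k\chi_k(1)+y_l\chi_l(1)\equiv0\equiv\chi_k(1)+\chi_l(1)\pmod p .
$$
Hence $y_k\equiv y_l\pmod p$. It remains to recall that the tree is connected.
\end{proof}

Now let $M$ be a $p'$-group with $C_M(P)=e$. We claim that
\begin{equation}\label{degree}
p\ \text{divides}\ \chi(1)\quad\text{for all}\ \chi\in\Irr(G|M).
\end{equation}
Indeed, a $P$-invariant conjugacy class of $M$ has size coprime to $p$, so it contains an element of $C_M(P)$ and equals
$\{e\}$. By Brauer's permutation lemma, $u$ fixes no nonprincipal irreducible character of $M$. If $\chi\in\Irr(G|M)$,
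then the irreducible constituents of $\chi_M$ are nonprincipal and are permuted by $P$. Their number is therefore a
multiple of $p$, and it divides $\chi(1)$ by Clifford's theorem. This proves \eqref{degree}.

Suppose that $\cA$ is a nontrivial primitive central S-ring over $G$. Since $n$ is not a prime power,
Lemma~\ref{rational} allows us to assume that $\cA$ is rational. Fix $i\ge1$. The characters outside $\Irr(G|M)$ are
constant on $M$-cosets. So by \eqref{degree}, the function $\theta_i$ is constant modulo $p$ on each $M$-coset. By
Lemma~\ref{periodic}, there is an integer $c_i$ with $\theta_i\equiv c_i\pmod p$ on~$G$.

Apply Lemma~\ref{tree}(2) to $f=\theta_i-c_i1_G$. Here $y$ equals $1$ on $Y_i$, and $0$ on the remaining nonprincipal
characters. We conclude that for each block $B$ with defect group $P$, the set $B^\flat\setminus\{1_G\}$ is contained in
$Y_i$ or disjoint from it. Thus, unless $Y_i$ contains the nonempty set $B_0^\flat\setminus\{1_G\}$, it is a disjoint
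union of
\begin{itemize}
\item some sets $B^\flat$,
\item some sets $\Lambda_j$ with $j\ge2$,
\item some characters from blocks of smaller defect.
\end{itemize}
In that case $\theta_i(u)=0$ by Lemma~\ref{tree}(1) and (B4). So $\theta_i(u)\ne0$ for at most one $i\ge1$, and $\cA$
is trivial by Lemma~\ref{vanish}. This contradiction proves the theorem.\qed

\section{Proof of Theorem~\ref{schur}}\label{sec:schur}

Let $P=\grp u\ne e$ be a cyclic Sylow $p$-subgroup of $G$, and suppose that $K$ is primitive but not $2$-transitive.
Then the S-ring $\cA$ spanned by the orbits of $K_e$ is central, primitive and nontrivial. Denote by $L$ and $R$ the
groups of left and right translations of $G$. They are commuting regular subgroups of $K$, and $\Gamma:=LR=G\Inn(G)$.
By Theorem~\ref{main},
\begin{equation}\label{Op}
O_p(G)=e .
\end{equation}
In particular, $P$ meets $Z(G)$ trivially, so $\Gamma$ contains a copy of $P\times P$.

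By the O'Nan--Scott theorem \cite[Chapter~4]{DM}, the group $K$ is affine, or preserves a product structure, or is of
simple diagonal type, or is almost simple. In the affine case $G=P$, contrary to \eqref{Op}. We consider the other three
cases in turn.

\subsection{Product action.}
Let $K\le\Sym(m)\wr\Sym(l)$, where $n=m^l$, $m\ge5$ and $l\ge2$. Put $m_p=p^b$. All cycles of the right translation
$\rho$ by $u$ have length $p^{bl}$. Let $p^c\le l$ be the order of the image of $\rho$ in $\Sym(l)$. A $p$-element of
$\Sym(m)$ has a cycle of length dividing $p^b$; hence so does $\rho^{p^c}$, which lies in the base group. Thus
$p^{b(l-1)}\le p^c\le l$. This forces $p=l=2$, and $\rho$ swaps the two coordinates. The same holds for the left
translation by $u$.

Since its Sylow $2$-subgroup is cyclic, $G$ has a unique subgroup $G_0$ of index~$2$. So a left or right translation by
$g$ swaps the coordinates exactly when $g\notin G_0$. Let $\Delta_1,\Delta_2$ be the two coordinate lines through $e$,
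and put $H_i=\Delta_i\cap G_0$. The Hamming graph is connected, so $\Delta_1\cup\Delta_2$ generates $G$. We may
therefore assume that there is $x\in\Delta_1\setminus G_0$.

The set $\Delta_2x$ is the line through $x$ parallel to $\Delta_1$, that is, $\Delta_2x=\Delta_1$. Similarly,
$h\Delta_1=\Delta_1$ for all $h\in H_1$. Consequently,
$$
H_1x\subseteq\Delta_1\setminus G_0=H_2x,
$$
and $H_1\subseteq\Delta_1\cap\Delta_2=\{e\}$. As $x^{-1}\in\Delta_2\setminus G_0$, we also have $H_2=\{e\}$ by
symmetry. Then $m=|H_1|+|H_2x|=2$, a contradiction.

\subsection{Simple diagonal action.}
Here the socle of $K$ is $T^k$ for a nonabelian simple group $T$, and $n=|T|^{k-1}$. We first show that $k=2$.

Let $S$ be a Sylow $p$-subgroup of $K$ containing the right translation $\rho$ by $u$. Choose a point $\alpha$ such that
$S_\alpha$ is a Sylow subgroup of $K_\alpha$. The orbit $\alpha^S$ has length $n_p$, so $\rho$ acts on it as a full
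cycle. The group $Q=S\cap T^k$ is a direct product of $k$ Sylow subgroups of $T$. It is transitive on $\alpha^S$, and
$Q_\alpha$ is a diagonal subgroup of it. Let $s$ be the minimal number of generators of a Sylow $p$-subgroup of $T$, and
put $f=s(k-1)$. On the set of orbits of the Frattini subgroup of $Q$ in $\alpha^S$, the group $Q$ induces a regular
elementary abelian group of order $p^f$, which is normalized by $\rho$. Thus $\mathrm{AGL}(f,p)\le\mathrm{GL}(f+1,p)$
has an element of order $p^f$, whence $p^{f-1}\le f$. So either $f=1$, or $f=p=2$. Since $s\ge2$ when $p=2$, we obtain
$k=2$.

We can now identify the points with the elements of $T$, and $T$ with $\Inn(T)$. Then $K$ lies in the group generated by
the inversion and by
$$
D=\{(a,b)\in\Aut(T)^2:\ aT=bT\},
$$
where $(a,b)$ acts as $x\mapsto a^{-1}xb$.

Suppose first that $\Gamma\not\le D$. Then $G$ has a subgroup $G_0$ of index $2$. By (B1) and (B3), an idempotent of
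$\mQ\cA$ with $2$-integral coefficients is supported on elements of odd order, and hence on $G_0$. Its support generates
an $\cA$-group, so the idempotent is $0$ or $e$. On the other hand, the principal $2$-block idempotent of $T$ is
rational, $2$-integral, and invariant under $\Aut(T)$ and the inversion. Its matrix in the regular representation of $T$
therefore commutes with $K$, and defines an idempotent of the above kind. So $T$ has only one $2$-block. By \cite{Ha},
the only nonabelian simple groups with this property are $M_{22}$ and $M_{24}$; hence $|\Out(T)|\le2$.

We may assume that $L\not\le D$. Then $R\cap D$ commutes with an element that interchanges $T\times1$ and $1\times T$,
and so it meets $T\times1$ trivially. Thus the second projection embeds $R\cap D$ into $\Aut(T)$ as a subgroup of index
at most $4$. Such a subgroup contains $T$. As $|R|=|T|$, we get $G\cong T$, a contradiction.

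Now let $\Gamma\le D$, and let $U\times1$ be the kernel of the second projection $\Gamma\to\Aut(T)$, so that $U\le T$.
For every prime divisor $p$ of $|T|$, one has $|T|_p>|\Out(T)|_p$ \cite[Lemma~3.8]{BY}. Hence
$|P\times P|>|\Aut(T)|_p$, and $p$ divides $|U|$. If $U=T$, then the nonabelian simple normal subgroup $T\times1$ of $LR$
cannot meet both $L$ and $R$ trivially, so it equals one of them, and again $G\cong T$. Thus $U\ne T$.

Suppose that $(a,b)\in D$ fixes every orbit $Ux$ of $U\times1$. Then $xbx^{-1}\in aU$ for all $x\in T$. So the normal
subgroup $[T,b]$ of $T$ lies in $U$, and therefore $b=1$. Viewed as subsets of $G$, the orbits of $U\times1$ form a
$\Gamma$-invariant partition. They are thus the cosets of a normal subgroup $N$ of $G$, and $|N|=|U|$. The left and the
right translations by $N$ fix all these cosets. By what we have just proved, both groups of translations coincide with
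$U\times1$. Hence $N\le Z(G)$, which contradicts \eqref{Op}.

\subsection{Almost simple groups.}
In this case, $K=RK_e$ is an exact factorization, $\Inn(G)\le K_e$, and $|C_K(R)|\ge n$.

Let $G$ be solvable. By \cite[Theorem~1.1]{LPS}, with finitely many exceptions, an almost simple primitive group with a
solvable regular subgroup is either $2$-transitive, or is $A_q$ or $S_q$ acting on pairs. We take for $n_0$ a bound on
the degrees of the exceptions. In the action on pairs, $R$ is transitive on the $q$ points. Hence $|C_K(R)|\le q<n$, a
contradiction.

Let $G$ be nonsolvable. Then so is $K_e$. The exact factorizations of almost simple groups with two nonsolvable factors
are listed in the $23$ rows of \cite[Theorem~1.2 and Table~1.1]{LWX}.

In rows 1--11, the socle of $K$ is $A_m$ with $m\ge8$. One factor contains a naturally embedded $A_{m-k}$, where $k\le5$,
$m-k\ge5$ and $k!<|A_{m-k}|$. This factor cannot be $R$, because its centralizer has order at most $k!$. So it is $K_e$.
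In row~1 we have $k=1$, and $K$ is $2$-transitive. In rows 2--11 the other factor $R$ is $2$-transitive on $m$ points,
and its centralizer is trivial. Both conclusions are impossible.

In rows 12--23, each factor has exactly one nonabelian composition factor. These are as follows.
$$
\begin{array}{c|c|c||c|c|c}
\text{row}&\text{socle}&\text{factors}&\text{row}&\text{socle}&\text{factors}\\ \hline
12&L_4(4)&L_2(16),\ L_3(4)&18&\Sp_8(2)&A_5,\ \Omega_8^-(2)\\
13&U_4(4)&L_2(16),\ U_3(4)&19&\Omega_8^+(2)&A_5,\ A_9\\
14&\Sp_4(4)&A_5,\ L_2(16)&20&\Omega_8^+(2)&A_5,\ \Sp_6(2)\\
15&\Sp_6(2)&A_5,\ U_3(3)&21&\Omega_8^+(4)&L_2(16),\ \Sp_6(4)\\
16&\Sp_6(2)&A_5,\ L_2(8)&22&M_{24}&A_7,\ L_2(23)\\
17&\Sp_6(4)&L_2(16),\ G_2(4)&23&M_{24}&L_3(4),\ L_2(23)
\end{array}
$$
Since $\Inn(G)\le K_e$, the order of the composition factor of $G$ divides the order of that of $K_e$. This leaves rows
14 and 18--21, with $G$ corresponding to the first entry. In rows 20 and 21, the optional direct factor of order $2$ in
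$G$ does not occur, because the socle of $K$ is transitive. We use \cite{At} for the subdegrees of the actions of degree
$120$.

In row 18, the group $\Sp_8(2)$ is $2$-transitive of degree $120$.

In row 19, $G=2^4{:}A_5$ or $2^4{:}A_5.2$. A Sylow $5$-subgroup fixes no nonidentity element of the normal subgroup
$2^4$, so Theorem~\ref{main} gives a contradiction.

In rows 14 and 20, $G=S_5$, and $K$ has a subdegree $51$ or $56$, respectively. However, the size of a union of
nonidentity classes of $S_5$ is congruent to $0$ or $4$ modulo~$5$.

In row 21, $G=L_2(16).4$. Up to triality, $K$ acts on the nonsingular points of the orthogonal $8$-space, and
orthogonality is an invariant relation of valency $4^6-1\equiv15\pmod{17}$. The elements of order $17$ in $G$ form two
classes of size $960\equiv8\pmod{17}$, and all other nonidentity classes have size divisible by $17$. Hence $G^\#$ has no
normal subset of size $4^6-1$. This completes the proof.\qed

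\section{Generalized B-groups}\label{sec:B}

\subsection{Proof of Corollary~\ref{cor}.}
It suffices to find a subgroup $M$ as in Theorem~\ref{main}. In case (1), take the normal subgroup of order $p$, and in
case (3), take the solvable radical. In case (2), we may assume by (1) that $V$ is a $p'$-group. Then
$V=C_V(P)\times[V,P]$, and the group $[V,P]=[V,PV]$ is normal in $G$. If it is nontrivial, take $M=[V,P]$. Otherwise, $P$
is characteristic in $PV$, and we take $M=P$.\qed

\subsection{Examples.}
Let $G=F\times H$, where $F$ is a Frobenius group whose complement has a cyclic Sylow $p$-subgroup $P\ne e$, and $H$ is
an arbitrary $p'$-group. Theorem~\ref{main} applies with $M$ the kernel of $F$.

Let $G$ be any subgroup of $\mathrm{AGL}(k,q)$, $k\ge2$, that contains the translation group $M$ and has order divisible
by a primitive prime divisor $p$ of $q^k-1$. A Sylow $p$-subgroup of $G$ is conjugate to a subgroup of a Singer cycle, so
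it is cyclic and $C_M(P)=e$. Thus $G$ is a generalized B-group, whether or not it is $p$-solvable.

Let $G=Q\times H$, where $H$ is a $p'$-group, and $Q$ is an extra-special $p$-group or a nonabelian $p$-group with a
cyclic maximal subgroup $C$. Let $M$ be the subgroup of order $p$ in $Z(Q)$ or in $C$, respectively. In the first case,
$\Irr(Q|M)$ consists of the $p-1$ faithful irreducible characters. In the second, it consists of the characters induced
from the faithful linear characters of $C$. In both cases, it is a single Galois orbit. The $p$-blocks of $G$ are the sets
$\Irr(Q)\times\{\psi\}$, $\psi\in\Irr(H)$, so $G$ is a generalized B-group by Theorem~\ref{blocks}. Such a group need not
have a nontrivial cyclic Sylow subgroup.

\subsection{On the hypotheses.}
Let $G$ be abelian, with Sylow $p$-subgroup $P\ne e$. Then a subgroup $M$ as in Theorem~\ref{blocks} exists if and only
if $P$ is cyclic. Sufficiency is Lemma~\ref{orderp}. Conversely, if $M\not\le P$, then $\Irr(G|M)$ contains a whole block,
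and this block has characters of distinct orders. If $M\le P$, then the Galois orbit $\Irr(P|M)$ generates the dual group
of $P$, which is therefore cyclic.

One cannot allow two Galois orbits per block in Theorem~\ref{blocks}. Indeed, take $G=\mZ_6\times\mZ_6$, $p=2$ and
$|M|=2$. Each block contains two characters of $\Irr(G|M)$, but the $6\times6$ grid defines a primitive S-ring of rank $3$
over~$G$. The example $G=M=A_5$, $p=5$ shows that the $p$-solvability of $M$ cannot be omitted in Theorem~\ref{main}.

Finally, let $G$ be a counterexample to Conjecture~\ref{conj}, with a cyclic Sylow $p$-subgroup $P\ne e$. By
Theorem~\ref{main}, each minimal normal subgroup of $G$ is either a nonabelian simple group of order divisible by $p$, or a
$p'$-group on which $P$ has a nonidentity fixed point. By Theorem~\ref{schur}, none of the nontrivial primitive central
S-rings over $G$ is schurian, unless $G$ is solvable of order at most $n_0$. We have not examined the exceptional entries
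of \cite{LPS} that account for $n_0$.

\end{document}
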